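\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\eps}{\varepsilon}
\newcommand{\Rm}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\mathrm d}
\newcommand{\mQ}{\mathcal Q}
\newcommand{\mI}{\mathcal I}
\newcommand{\sfT}{{\mathsf T}}
\newcommand{\tps}{\mathrm t}

\title{A short derivation of the long distance statistics\\ of partially coherent beams in random media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bal and Nair identified the limiting statistics of partially coherent beams in the kinetic and diffusive regimes of the It\^o-Schr\"odinger model. We give a short, self-contained proof of their results. Each term in the Duhamel series of a moment is an integral with an explicit quadratic phase. The terms whose quadratic part vanishes add up to Gaussian moments, and all others are small by dispersion. The argument needs fewer assumptions on the medium and gives an explicit error bound.
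\end{abstract}

\section{Introduction}\label{sec:intro}

A laser beam that crosses a long stretch of turbulence breaks up into speckle. A standard way to reduce the resulting intensity fluctuations is to use a partially coherent source together with a detector that is slow compared to the source \cite{AP,Gbur}. The gain is measured by the scintillation index, the variance of the recorded intensity normalized by its squared mean.

The usual mathematical model is the It\^o-Schr\"odinger equation \cite{DP}, which arises from the Helmholtz equation in a paraxial, white noise limit \cite{BCF,GS09}. In its weak-coupling regime, Garnier and S{\o}lna computed the moments of order up to four, for coherent \cite{GS16} and for partially coherent beams \cite{GS22}. Bal and Nair treated moments of all orders. They proved that coherent beams become complex Gaussian \cite{BN1}, and then found the limiting laws of partially coherent beams, which need not be Gaussian \cite{BN2}. Extensions to the paraxial equation and to several frequencies appear in \cite{BN3,BN4}. For narrow beams, Gaussian limits of the phase compensated Fourier transform were obtained by diagrams in \cite{BKR}, and by a martingale argument combined with a fourth moment expansion in \cite{GK}.

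The results of \cite{BN2} rest on \cite[Theorem 4.2]{BN1}, the main technical result of that paper. There the moment equation is written in Fourier variables, where its generator is a sum of non-commuting oscillatory integral operators. Its solution operator is then compared, in total variation norm, with a sum of products of two-point solution operators.

The aim of this paper is to prove the theorems of \cite{BN2} without that analysis. They concern point values of the field, so we may integrate over the momenta exchanged with the medium \emph{before} taking absolute values. In any term of the Duhamel series, the phase is a polynomial of degree at most two in these momenta. If it is affine, the term is a product of covariances, and such terms sum to exponentials. If it is not, integrating over one or two of the momenta gains a factor $(\eps/\eta)^{1/2}$, where $\eps$ and $\eta$ are the scaling parameters of Section~\ref{sec:description}. No induction, commutator estimate or change of variables is needed. The whole argument is the proof of Proposition~\ref{prop:sum}, after which dominated convergence and the method of moments apply.

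We also obtain slightly more than \cite{BN2}. The radial majorant of the power spectrum, the integrability of the covariance along lines and the extra decay in dimensions $d\ge3$ are not needed. The error in the Gaussian summation rule is $\eps^{1/2-o(1)}$ instead of $\eps^{1/3}$. The choice $\eta=(\ln|\ln\eps|)^{-1}$ is relaxed to $|\ln\eps|^{-1/2}\ll\eta\ll1$.

The limits themselves, their description by sums over matchings, and the use of initial data with integrable Fourier transform come from \cite{BN1,BN2}. Discarding non-ladder terms of a Duhamel series because they oscillate is a classical idea \cite{Spohn,EY,BKR,GK}, and the pairing of fields with their conjugates is familiar from formal path integral computations \cite{Dashen}. Our contribution is to note that, for point values, one closed formula for the phase and two elementary inequalities dispose of all terms of all moments.

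Section~\ref{sec:description} describes the model. The results are stated in Section~\ref{sec:main} and interpreted in Section~\ref{sec:interpretation}. Sections~\ref{sec:second} and~\ref{sec:higher} contain the complete proof of the two main theorems. Section~\ref{sec:intensity} derives their consequences for the intensity and Section~\ref{sec:conclusion} concludes. Tightness is proved in an appendix.

\section{Description of the wavefield and its moments}\label{sec:description}

Let $z\ge0$ be the distance along the beam, $x\in\Rm^d$ with $d\ge1$ the lateral variable, and $k_0>0$ the wave number. The wavefield $u^\eps(z,x;t)$ solves
\begin{equation}\label{eq:IS}
\dd u^\eps=\frac{ia}2\Delta_xu^\eps\,\dd z-\frac{\lambda R(0)}2u^\eps\,\dd z+i\sqrt\lambda\,u^\eps\,\dd B(z,x),
\qquad a=\frac{\eta}{k_0\eps},\quad\lambda=\frac{k_0^2}{4\eta^2}.
\end{equation}
Here $B$ is a real centered Gaussian field with $\E B(z,x)B(z',x')=(z\wedge z')R(x-x')$. The time $t$ enters only through the source. In the \emph{kinetic regime}, $\eta=1$. In the \emph{diffusive regime}, $\eta=\eta(\eps)\in(0,1]$ satisfies $\eta\to0$ and $\eta^2|\ln\eps|\to\infty$ as $\eps\to0$. We write $\hat f(k)=\int e^{-ik\cdot x}f(x)\,\dd x$.

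\begin{hypothesis}[Covariance of the medium]\label{hyp:R}
The function $R$ is even and integrable, $R(0)>0$, and
\[
R(x)=\int e^{ik\cdot x}\rho(\dd k),\qquad\rho(\dd k)=(2\pi)^{-d}\hat R(k)\,\dd k,\qquad0\le\hat R\in L^1(\Rm^d).
\]
In the diffusive regime, the Hessian $\Xi=\nabla^2R(0)$ exists and is negative definite.
\end{hypothesis}
Thus $R$ is continuous, $|R|\le R(0)$, and $\rho$ has mass $R(0)$.

\paragraph{Scaling of the source.}
The incident beam is a centered, circular complex Gaussian field, independent of $B$, with
\[
\E\,u^\eps(0,x;t)u^{\eps*}(0,y;t')=F(t-t')J_\theta(\eps^\beta x,\eps^\beta y),\qquad J_\theta(x,y)=\Gamma\Big(\frac{x+y}2,\frac{x-y}\theta\Big).
\]
Here $\beta\ge1$, $0<\theta\le1$, $\Gamma$ is a Schwartz function on $\Rm^{2d}$, and $F$ is real and even with $|F|\le F(0)=1$.

\paragraph{Spatially rescaled random vector.}
Fix $z>0$ and $r\in\Rm^d$, and set
\[
\phi^\eps(z,r,x;t)=u^\eps(z,\eps^{-\beta}r+\eta x;t).
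\]
Let $\Phi^\eps$ be the vector of values of $\phi^\eps$ at finitely many fixed points $(x,t)$. For $n=p+q$, $X=(x_1,\dots,x_n)$ and $T=(t_1,\dots,t_n)$, define
\[
\mu^\eps_{p,q}(z,X;T)=\E\prod_{j\le p}u^\eps(z,x_j;t_j)\prod_{l>p}u^{\eps*}(z,x_l;t_l),
\]
and let $m^\eps_{p,q}(X;T)$ be the same moment of $\phi^\eps$. Since points may be repeated, these include all moments of $\Phi^\eps$.

An \emph{edge} is a pair $e=(j,l)$ with $1\le j<l\le n$. A \emph{matching} $\Lambda$ is a possibly empty set of pairwise disjoint edges, each satisfying $j\le p<l$. When $p=q$, the letter $\pi$ denotes a perfect matching, that is, one with $p$ edges. By Wick's formula, $\mu^\eps_{p,q}(0)=0$ for $p\ne q$, while
\begin{equation}\label{eq:Sp}
\mu^\eps_{p,p}(0,X;T)=S_p(\eps^\beta X;T),\qquad S_p(X;T)=\sum_\pi\prod_{(j,l)\in\pi}F(t_j-t_l)J_\theta(x_j,x_l).
\end{equation}
The function $S_p(\cdot\,;T)$ is Schwartz, with seminorms bounded uniformly in $T$.

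\paragraph{Moment equations.}
Our starting point is the same as in \cite{BN2}; see \cite{DP,GS16}. Equation \eqref{eq:IS} has a unique $L^2$-valued solution, whose norm is conserved. With $\sigma_j=1$ for $j\le p$ and $\sigma_j=-1$ for $j>p$, It\^o's formula shows that $\mu=\mu^\eps_{p,q}$ is the mild solution in $L^2(\Rm^{nd})$ of
\begin{equation}\label{eq:moment}
\partial_z\mu=\frac{ia}2\sum_j\sigma_j\Delta_{x_j}\mu-\lambda\sum_{j<l}\sigma_j\sigma_lR(x_j-x_l)\mu-\frac{n\lambda R(0)}2\mu.
\end{equation}
The potential is bounded, so this solution is unique and equals the sum of its Duhamel series. In particular $\mu^\eps_{p,q}=0$ for $p\ne q$.

The series also shows that $\mu$ has a continuous version (Proposition~\ref{prop:sum}). Local averages of $u^\eps(z,\cdot\,;t)$ around any point $x$ are therefore Cauchy in every $L^{2p}$ of the probability space. Their limit defines the point value $u^\eps(z,x;t)$, and the moments of point values are given by the continuous version.

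\section{Main results}\label{sec:main}

The limits involve a number $\kappa$ and a function $\mQ$ on $\Rm^{2d}$:
\begin{align*}
\text{kinetic:}&\quad\kappa=e^{-k_0^2R(0)z/4},&
\mQ(\tau,\zeta)&=\exp\Big(\frac{k_0^2}4\int_0^z\Big[R\Big(\tau+\frac{s\zeta}{k_0}\Big)-R(0)\Big]\dd s\Big),\\
\text{diffusive:}&\quad\kappa=0,&
\mQ(\tau,\zeta)&=\exp\Big(\frac{k_0^2}8\int_0^z\Big(\tau+\frac{s\zeta}{k_0}\Big)^\tps\Xi\Big(\tau+\frac{s\zeta}{k_0}\Big)\dd s\Big).
\end{align*}
Let $K_\tau\in L^1(\Rm^d)$ be defined by $\hat K_\tau=\mQ(\tau,\cdot)-\kappa$ (see Lemma~\ref{lem:two}), and set
\[
M_{0,0}(t,t')=\kappa F(t-t')\Gamma(r,0),\qquad
M_{1,1}(x,y;t,t')=M_{0,0}(t,t')+F(t-t')\big[K_{y-x}*\Gamma(\cdot,0)\big](r).
\]
Given a matching $\Lambda$ and $w=(w_e)_{e\in\Lambda}\in\Rm^{|\Lambda|d}$, define $X^w\in\Rm^{2pd}$ by
\[
x^w_j=x^w_l=r-w_e\ \text{ for }e=(j,l)\in\Lambda,\qquad x_j^w=r\ \text{ for unmatched }j.
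\]

\begin{theorem}[Kinetic regime]\label{thm:kinetic}
In the kinetic regime, $\Phi^\eps$ converges as $\eps\to0$, in distribution and with all moments, to a random vector $\Phi$ whose law is determined by its moments. These satisfy $M_{p,q}=0$ for $p\ne q$ and
\begin{equation}\label{eq:kinetic}
M_{p,p}(X;T)=\begin{cases}
\displaystyle S_p(r,\dots,r;T)\sum_\Lambda\kappa^{p-|\Lambda|}\prod_{(j,l)\in\Lambda}\big[\mQ(x_l-x_j,0)-\kappa\big],&\beta>1,\\[4mm]
\displaystyle\sum_\Lambda\kappa^{p-|\Lambda|}\int S_p(X^w;T)\prod_{e=(j,l)\in\Lambda}K_{x_l-x_j}(w_e)\,\dd w_e,&\beta=1.
\end{cases}
\end{equation}
If $\beta=1$ and one then lets $\theta\to0$, the vector $\Phi$ converges in distribution to the circular Gaussian vector with covariance $M_{1,1}$, and
\begin{equation}\label{eq:wick}
M_{p,p}(X;T)\to\sum_\pi\prod_{(j,l)\in\pi}M_{1,1}(x_j,x_l;t_j,t_l).
\end{equation}
\end{theorem}

\begin{theorem}[Diffusive regime]\label{thm:diffusive}
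In the diffusive regime, all conclusions of Theorem~\ref{thm:kinetic} hold with \eqref{eq:kinetic} replaced by
\begin{equation}\label{eq:diffusive}
M_{p,p}(X;T)=\begin{cases}
\displaystyle S_p(r,\dots,r;T)\sum_\pi\prod_{(j,l)\in\pi}e^{\frac{k_0^2z}8(x_l-x_j)^\tps\Xi(x_l-x_j)},&\beta>1,\\[4mm]
\displaystyle\sum_\pi\int S_p(X^w;T)\prod_{e=(j,l)\in\pi}K_{x_l-x_j}(w_e)\,\dd w_e,&\beta=1.
\end{cases}
\end{equation}
\end{theorem}

These are Theorems 3.1 and 3.2 of \cite{BN2}, where the last $p$ points are called $Y$. The first line of \eqref{eq:kinetic} is written there as $S_p\mathscr F$. The second lines of \eqref{eq:kinetic} and \eqref{eq:diffusive} are the convolutions $M^\infty_{p,p}*S_p$. The kinetic limit \eqref{eq:wick} is written there as $\mathscr G(M_{0,0},M_{1,1})$, which is the left side of \eqref{eq:G} below.

The remaining results of \cite{BN2} follow with little extra work. Let $I^\eps=|\phi^\eps(z,r,x;t)|^2$ and, for a jointly measurable source, let $I^\eps_\sfT=\sfT^{-1}\int_0^\sfT|\phi^\eps(z,r,x;t+t')|^2\dd t'$. Let $G$ be the point mass at $0$ if $\beta>1$, and the centered Gaussian law with covariance $-z^3\Xi/12$ if $\beta=1$. With sums over permutations $\varsigma$ of $\{1,\dots,p\}$, put
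\[
\mI_p=\sum_\varsigma\int\prod_{j=1}^pJ_\theta(r-w_j,r-w_{\varsigma(j)})\prod_{j=1}^pG(\dd w_j),\qquad
F_p(\sfT)=\frac1{\sfT^p}\sum_\varsigma\int_{[0,\sfT]^p}\prod_{j=1}^pF(t_j-t_{\varsigma(j)})\,\dd t.
\]
(The definition of $F_p$ in \cite{BN2} has squared factors. This appears to be a misprint, since the proof there and the formula for $F_2$ use the factors above.)

\begin{corollary}[Intensity and time averaged scintillation]\label{cor:intensity}
In the diffusive regime, $I^\eps$ and $I^\eps_\sfT$ converge in distribution and with all moments, and
\[
\E(I^\eps)^p\to p!\,\mI_p,\qquad\E(I^\eps_\sfT)^p\to F_p(\sfT)\,\mI_p.
\]
For $\beta>1$ we have $\mI_p=p!\,\Gamma(r,0)^p$. For $\beta=1$ we have $\mI_p\to\mI_1^p$ as $\theta\to0$. If $\mI_1>0$, the scintillation index of $I^\eps_\sfT$ converges to
\[
F_\sfT+(1+F_\sfT)\frac{\chi}{\mI_1^2}\le3,\qquad\text{where }F_\sfT=F_2(\sfT)-1,\quad\chi=\mI_2-\mI_1^2.
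\]
For $\beta=1$, the ratio $\chi/\mI_1^2$ tends to $\theta^d\|\Gamma\|_2^2/\|\Gamma(\cdot,0)\|_1^2$ as $z\to\infty$.
\end{corollary}

\begin{theorem}[Stochastic continuity and tightness]\label{thm:tight}
Suppose also that $\int|k|^2\rho(\dd k)<\infty$ and $1-F(t)\le Ct^2$. Let $\alpha=1$ in the kinetic regime and $0<\alpha<1$ in the diffusive regime. For each $p$, uniformly in small $\eps$, in $x,t,t'$ and in $|h|\le1$,
\[
\sup_{0\le s\le z}\E|\phi^\eps(s,r,x+h;t')-\phi^\eps(s,r,x;t)|^{2p}\le C\big(|h|^{2p\alpha}+|t-t'|^{2p}\big).
\]
Hence $\phi^\eps(z,r,\cdot\,;\cdot)$ converges in distribution in the space of continuous functions of $(x,t)$, with the topology of locally uniform convergence.
\end{theorem}

\section{Interpretation of the results}\label{sec:interpretation}

Each edge of a matching represents a field and a conjugate field that are scattered together. They leave the source at a common point $r-w$ and reach the receiver with weight $K_\tau(w)$. An unmatched field is ballistic and is attenuated by $\kappa^{1/2}$. In the diffusive regime nothing ballistic survives, so only perfect matchings remain.

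The Gaussian source imposes a second pairing, through \eqref{eq:Sp}. For $\beta>1$ the beam is so broad that the two pairings do not interact, and the moments factor. For $\beta=1$ and $\theta\to0$, fields leaving from different points are uncorrelated. The two pairings must then agree, which restores Gaussian statistics.

\section{Two-point statistics}\label{sec:second}

The two-point quantities that appear in all moments are
\[
\kappa_\eps=e^{-\lambda R(0)z},\qquad
\mQ^\eps(\tau,\zeta)=\exp\Big(\lambda\int_0^z\Big[R\Big(\eta\tau+\eta\eps^{\beta-1}\frac{s\zeta}{k_0}\Big)-R(0)\Big]\dd s\Big).
\]
Both lie in $(0,1]$.

\begin{lemma}\label{lem:two}
As $\eps\to0$, we have $\kappa_\eps\to\kappa$, and $\mQ^\eps(\tau,\zeta)$ tends to $\mQ(\tau,0)$ if $\beta>1$ and to $\mQ(\tau,\zeta)$ if $\beta=1$. Moreover, $\mQ(\tau,\cdot)-\kappa$ is the Fourier transform of an integrable function.
\end{lemma}

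\begin{proof}
The limits follow from the continuity of $R$ in the kinetic regime, and from $R(x)=R(0)+\frac12x^\tps\Xi x+o(|x|^2)$ in the diffusive regime.

In the diffusive regime, $\mQ(\tau,\cdot)$ is a Gaussian function, which gives the last claim. In the kinetic regime, for each $s>0$ the map $\zeta\mapsto R(\tau+s\zeta/k_0)$ is the Fourier transform of a function with $L^1$ norm $R(0)$. Integrating in $s$ gives $\mQ(\tau,\cdot)=\kappa e^{\hat f}$ with $f\in L^1$. Hence $K_\tau=\kappa\sum_{N\ge1}f^{*N}/N!$ is integrable.
\end{proof}

\section{Higher moments}\label{sec:higher}

\subsection{The Gaussian summation rule}

For $V=(v_1,\dots,v_n)\in\Rm^{nd}$, let $H(V)=\sum_j\sigma_j|v_j|^2$ and $\Psi_0=V\cdot X-azH(V)/2$. For an edge $e=(j,l)$ with $j\le p<l$, let
\[
c_e=\lambda\int_0^zR\big(x_l-x_j+as(v_j+v_l)\big)\,\dd s.
\]
Finally, let $L=(\|R\|_1/R(0))^{1/d}$.

\begin{proposition}\label{prop:sum}
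The solution of \eqref{eq:moment} with $\mu(0,X)=\int e^{iV\cdot X}\nu(V)\,\dd V$ and $\nu\in L^1\cap L^2$ is
\[
\mu(z,X)=\int W(z,X,V)\nu(V)\,\dd V,
\]
where $W$ is bounded and continuous in $(X,V)$, does not depend on $\nu$, and satisfies
\begin{equation}\label{eq:sum}
\Big|W-\kappa_\eps^{n/2}e^{i\Psi_0}\sum_\Lambda\prod_{e\in\Lambda}(e^{c_e}-1)\Big|\le\delta_n(z):=\frac{2L}{\sqrt{az}}\Big(e^{n^2\lambda R(0)z/2}-1\Big).
\end{equation}
\end{proposition}

Since $a=\eta/(k_0\eps)$ and $\lambda=k_0^2/(4\eta^2)$, the error $\delta_n(z)$ is $O(\eps^{1/2})$ in the kinetic regime and at most $\eps^{1/2-o(1)}$ in the diffusive regime.

\begin{proof}
\emph{Step 1: the phase.} Let $U(s)=\exp(\frac{ias}2\sum_j\sigma_j\Delta_{x_j})$. For an edge $e=(j,l)$, let $\sigma_e=-\sigma_j\sigma_l$ and let $P_e$ be multiplication by $\sigma_eR(x_j-x_l)$. With distances $s_m$ measured back from the receiver, the Duhamel series is
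\[
\mu(z)=\kappa_\eps^{n/2}\sum_{N\ge0}\lambda^N\sum_{e_1,\dots,e_N}\int_{0<s_1<\dots<s_N<z}U(s_1)P_{e_1}U(s_2-s_1)\cdots P_{e_N}U(z-s_N)\mu(0)\,\dd s.
\]
We compute each term on the plane wave $e^{iV\cdot X}$. The operator $U(s)$ multiplies this wave by $e^{-iasH(V)/2}$. The operator $P_e$ replaces it by $\sigma_e\int e^{i(V+b_ek)\cdot X}\rho(\dd k)$, where $b_e\in\Rm^n$ has entry $1$ at $j$, entry $-1$ at $l$, and zeros elsewhere. At distance $s$ from the receiver, the wave vector is thus $V(s)=V+\sum_{m:\,s_m>s}b_{e_m}k_m$, and the total phase is
\begin{equation}\label{eq:phase}
\Psi=V(0)\cdot X-\frac a2\int_0^zH(V(s))\,\dd s
=\Psi_0+\sum_my_m\cdot k_m-\frac a2\sum_{m,m'}g_{mm'}\,(s_m\wedge s_{m'})\,k_m\cdot k_{m'}.
\end{equation}
Here, for $e_m=(j,l)$,
\[
y_m=x_j-x_l-as_m(\sigma_jv_j-\sigma_lv_l),\qquad g_{mm'}=\sum_{j'=1}^n\sigma_{j'}\,b_{e_m}(j')\,b_{e_{m'}}(j').
\]
The phase is symmetric in the triples $(e_m,s_m,k_m)$, so we may replace the simplex by the cube:
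\begin{equation}\label{eq:series}
W=\kappa_\eps^{n/2}\sum_{N\ge0}\frac{\lambda^N}{N!}\sum_{e_1,\dots,e_N}\sigma_{e_1}\cdots\sigma_{e_N}\int_{[0,z]^N}Z\,\dd s,\qquad Z=\int e^{i\Psi}\rho(\dd k_1)\cdots\rho(\dd k_N).
\end{equation}
Since $|Z|\le R(0)^N$, this series converges absolutely and uniformly in $(X,V)$. Integrating it against $\nu$ gives $\mu$.

\smallskip
\emph{Step 2: sequences with $g=0$.} The diagonal entry $g_{mm}=\sigma_j+\sigma_l$ vanishes if $j\le p<l$ and equals $\pm2$ otherwise. For $e_m\ne e_{m'}$, the entry $g_{mm'}$ vanishes if the two edges are disjoint and equals $\pm1$ otherwise. So $g=0$ exactly when the set $\{e_1,\dots,e_N\}$ is a matching $\Lambda$.

In that case every $\sigma_{e_m}$ equals $1$ and $Z=e^{i\Psi_0}\prod_mR(y_m)$. As $R$ is even, $\lambda^N\int Z\,\dd s=e^{i\Psi_0}\prod_mc_{e_m}$. There are $N!/\prod_eN_e!$ sequences in which each $e\in\Lambda$ occurs $N_e\ge1$ times. The sequences with edge set $\Lambda$ therefore contribute to \eqref{eq:series}
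\[
\kappa_\eps^{n/2}e^{i\Psi_0}\prod_{e\in\Lambda}\sum_{N_e\ge1}\frac{c_e^{N_e}}{N_e!}=\kappa_\eps^{n/2}e^{i\Psi_0}\prod_{e\in\Lambda}(e^{c_e}-1).
\]

\smallskip
\emph{Step 3: sequences with $g\ne0$.} Suppose first that $g_{mm}=\pm2$ for some $m$. Freeze the other momenta and integrate in $k_m$. With $s=s_m$ and some $y\in\Rm^d$, the explicit kernel of $e^{\pm ias\Delta}$ gives
\[
\Big|\int e^{iy\cdot k\mp ias|k|^2}\rho(\dd k)\Big|=\big|(e^{\pm ias\Delta}R)(y)\big|\le\frac{\|R\|_1}{(4\pi as)^{d/2}}=R(0)\Big(\frac{L^2}{4\pi as}\Big)^{d/2}.
\]
Otherwise the diagonal of $g$ vanishes and $g_{mm'}=\pm1$ for some $m\ne m'$. Freeze the other momenta and integrate in $k_m$, then in $k_{m'}$. With $s=s_m\wedge s_{m'}$ and some $y,y'\in\Rm^d$, the bound $\hat R\le\|R\|_1$ gives
\[
\Big|\iint e^{iy\cdot k+iy'\cdot k'\mp ias\,k\cdot k'}\rho(\dd k)\rho(\dd k')\Big|\le\int|R(y\mp ask')|\,\rho(\dd k')\le\frac{\|R\|_1^2}{(2\pi as)^d}=R(0)^2\Big(\frac{L^2}{2\pi as}\Big)^d.
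\]
Each frozen momentum contributes a factor $R(0)$. We also have $|Z|\le R(0)^N$, and $\min(1,b^\gamma)\le b^{1/2}$ for $b>0$ and $\gamma\ge\frac12$. In both cases, with $m'=m$ in the first, we get
\[
|Z|\le\frac{L\,R(0)^N}{\sqrt{2\pi a}}\big(s_m^{-1/2}+s_{m'}^{-1/2}\big),\qquad\text{hence}\qquad\int_{[0,z]^N}|Z|\,\dd s\le\frac{2L}{\sqrt{az}}\,\big(R(0)z\big)^N.
\]
There are at most $(n^2/2)^N$ sequences of length $N$. Summing over $N\ge1$ in \eqref{eq:series} and using $\kappa_\eps\le1$ gives \eqref{eq:sum}.
\end{proof}

\subsection{Limiting moments in the kinetic and diffusive regimes}\label{sec:limits}

Apply Proposition~\ref{prop:sum} to the initial condition \eqref{eq:Sp}. This replaces $V$ by $\eps^\beta V$, and we evaluate at the points $\eps^{-\beta}r+\eta x_j$. Then $\kappa_\eps e^{c_e}=\mQ^\eps(x_l-x_j,v_j+v_l)$, so that
\begin{equation}\label{eq:mpp}
m^\eps_{p,p}=\sum_\Lambda\kappa_\eps^{p-|\Lambda|}\int e^{i\Psi_0^\eps}\prod_{(j,l)\in\Lambda}\big[\mQ^\eps(x_l-x_j,v_j+v_l)-\kappa_\eps\big]\,\hat S_p(V;T)\frac{\dd V}{(2\pi)^{2pd}}+O(\delta_{2p}(z)),
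\end{equation}
uniformly in $X$ and $T$, where
\[
\Psi^\eps_0=r\cdot\sum_jv_j+\eta\eps^\beta V\cdot X-\frac{z\eta\eps^{2\beta-1}}{2k_0}H(V)\longrightarrow r\cdot\sum_jv_j.
\]
The brackets are bounded by $1$ and $\hat S_p$ is integrable. We may therefore pass to the limit by Lemma~\ref{lem:two} and dominated convergence.

If $\beta>1$, the limiting brackets do not depend on $V$, and Fourier inversion gives the first line of \eqref{eq:kinetic}. If $\beta=1$, the bracket of $e=(j,l)$ tends to $\int e^{-i(v_j+v_l)\cdot w_e}K_{x_l-x_j}(w_e)\,\dd w_e$. The exponentials combine into $e^{iV\cdot X^w}$, and Fourier inversion gives the second line. This applies to both regimes. In the diffusive regime $\kappa_\eps\to0$, so only the matchings with $|\Lambda|=p$ remain, which gives \eqref{eq:diffusive}.

Now let $\beta=1$ and $\theta\to0$, and insert \eqref{eq:Sp} into the limit just found. The function $J_\theta(x,y)$ is bounded by $\|\Gamma\|_\infty$, equals $\Gamma(x,0)$ for $x=y$, and tends to $0$ for $x\ne y$. For almost every $w$, the points $r$ and $r-w_e$, $e\in\Lambda$, are distinct. Hence $\prod_{(j,l)\in\pi}J_\theta(x_j^w,x_l^w)$ tends to $0$ unless $\Lambda\subset\pi$, in which case it equals $\Gamma(r,0)^{p-|\Lambda|}\prod_{e\in\Lambda}\Gamma(r-w_e,0)$. By dominated convergence, $M_{p,p}$ tends to
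\begin{equation}\label{eq:G}
\sum_\pi\sum_{\Lambda\subset\pi}\prod_{e\in\Lambda}(M_{1,1}-M_{0,0})_e\prod_{e\in\pi\setminus\Lambda}(M_{0,0})_e=\sum_\pi\prod_{e\in\pi}(M_{1,1})_e,
\end{equation}
where the subscript $e=(j,l)$ means evaluation at $(x_j,x_l;t_j,t_l)$. This is \eqref{eq:wick}.

\subsection{Concluding the proofs of Theorems~\ref{thm:kinetic} and~\ref{thm:diffusive}}

We use the method of moments in the following form \cite[Theorems 29.4, 30.1 and 30.2]{Bil}. Suppose that all joint moments of a family of random vectors converge, and that the limiting moment of order $2p$ of each coordinate is at most $C^p(2p)!$. Then the vectors converge in distribution to the unique law with the limiting moments.

There are $\sum_{m=0}^p\binom pm^2m!\le2^pp!$ matchings, and $|S_p|\le p!\,\|\Gamma\|_\infty^p$. Formulas \eqref{eq:kinetic} and \eqref{eq:diffusive} thus give
\[
M_{p,p}(x,\dots,x;t,\dots,t)\le C^p(p!)^2\le C^p(2p)!,
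\]
with $C$ independent of $p$ and $\theta$. The method of moments applies to the real and imaginary parts of $\Phi^\eps$ as $\eps\to0$. It applies again to those of $\Phi$ as $\theta\to0$, where the limits \eqref{eq:wick} are the moments of a circular Gaussian vector. This proves both theorems.\qed

\section{Limiting intensity distribution in the diffusive regime}\label{sec:intensity}

\begin{proof}[Proof of Corollary~\ref{cor:intensity}]
In \eqref{eq:diffusive}, take all points equal to $x$ and $t_{p+j}=t_j$. For $\beta=1$ we have $\hat K_0(\zeta)=e^{z^3\zeta^\tps\Xi\zeta/24}$, so $K_0$ is the density of $G$. Identify the perfect matchings of the source and of the medium with permutations $\varsigma$ and $\varsigma'$. For all $\beta\ge1$,
\[
M_{p,p}=\sum_{\varsigma}\prod_jF(t_j-t_{\varsigma(j)})\sum_{\varsigma'}\int\prod_jJ_\theta(r-w_j,r-w_{\varsigma'^{-1}\varsigma(j)})\prod_jG(\dd w_j)=\mI_p\sum_\varsigma\prod_jF(t_j-t_{\varsigma(j)}).
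\]
Equal times give $\E(I^\eps)^p\to p!\,\mI_p$. By \eqref{eq:mpp}, $m^\eps_{p,p}$ is bounded uniformly in $T$, so averaging over the times gives $\E(I^\eps_\sfT)^p\to F_p(\sfT)\mI_p$. Both limits are at most $(p!)^2\|\Gamma\|_\infty^p$. Convergence in distribution follows from the method of moments, applied to the square root of the intensity multiplied by an independent fair sign.

For $\beta>1$, all $p!$ terms of $\mI_p$ equal $\Gamma(r,0)^p$. For $\beta=1$, only the identity permutation survives as $\theta\to0$, as in Section~\ref{sec:limits}. The scintillation index tends to $F_2(\sfT)\mI_2/\mI_1^2-1$, which is the stated expression. It is at most $3$ because $0\le F_\sfT\le1$ and, by the Cauchy-Schwarz inequality for the covariance $J_\theta$,
\[
\chi=\iint|J_\theta(r-w,r-w')|^2\,G(\dd w)G(\dd w')\le\mI_1^2.
\]
Finally, $K_0(w)/K_0(0)$ increases to $1$ as $z\to\infty$. Hence $\chi/\mI_1^2\to\|J_\theta\|_2^2/\|\Gamma(\cdot,0)\|_1^2$, and $\|J_\theta\|_2^2=\theta^d\|\Gamma\|_2^2$.
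\end{proof}

\section{Conclusions and possible extensions}\label{sec:conclusion}

The long distance statistics of partially coherent beams follow from the phase formula \eqref{eq:phase} and the two inequalities in Step 3 of the proof of Proposition~\ref{prop:sum}. That proposition allows any $p$ and $q$ and does not use the Gaussian structure of the source, so it also applies to coherent and to non-Gaussian incident beams.

It has two limitations. It controls moments uniformly in the physical variables, which is all that the limit theorems require, but it does not give the total variation estimate of \cite{BN1} in the Fourier variables. Also, the factor $e^{C/\eta^2}$ in $\delta_n$ comes from summing absolute values, and it prevents us from taking $\eta$ to be a power of $\eps$.

\appendix
\section{Stochastic continuity and tightness}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
The function $\delta_n$ is increasing. Formula \eqref{eq:mpp} therefore holds at every distance $s\le z$ with error $O(\delta_{2p}(z))$, and the moments of $\phi^\eps$ are bounded uniformly in $s\le z$. All bounds below are uniform in $s$ as well.

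\emph{Increments in $t$.} The difference of the incident beams at times $t$ and $t'$ has the law of $\sqrt{2-2F(t-t')}\,u^\eps(0,\cdot\,;t)$. Since \eqref{eq:IS} is linear, the moment of order $2p$ of the time increment is at most $C|t-t'|^{2p}$.

\emph{Increments in $x$.} The moment of order $2p$ of the spatial increment is $Dm^\eps_{p,p}(x,\dots,x)$, where $D$ takes the increment by $h$ in each of the $2p$ points. In \eqref{eq:series}, $D$ multiplies $e^{i\Psi}$ by $\prod_j(e^{i\eta h\cdot v_j(0)}-1)$, where $v_j(0)$ are the blocks of $V(0)$. Each $k_m$ enters two blocks, so this factor has modulus at most
\[
|h|^{2p}\prod_j(1+|v_j|)\prod_m(1+|k_m|)^2.
\]
Any part of the series thus contributes at most $Ce^{C/\eta^2}|h|^{2p}$. This settles the kinetic regime.

In the diffusive regime, the terms with $g\ne0$ also contribute at most $C\delta_{2p}(z)$. A geometric mean of the two bounds gives $Ce^{C/\eta^2}\delta_{2p}(z)^{1-\alpha}|h|^{2p\alpha}\le C|h|^{2p\alpha}$.

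The terms with $g=0$ form the main term of \eqref{eq:mpp}. We bound its increment by $|h|^{2p}$ times the supremum of its derivatives of order one in each $x_j$. Derivatives of $e^{i\Psi_0^\eps}$ produce factors $|v_j|$, which $\hat S_p$ absorbs. Each factor $\mQ^\eps=e^{-\psi}$ is differentiated at most twice in $\tau$. We have $\psi\ge0$ and $\|\nabla^2_\tau\psi\|\le\lambda\eta^2z\int|k|^2\rho(\dd k)=:C_0$, which does not depend on $\eps$. By Taylor's formula, $|\nabla_\tau\psi|^2\le2C_0\psi$. The first two derivatives of $e^{-\psi}$ are therefore uniformly bounded, and these terms contribute at most $C|h|^{2p}$.

Kolmogorov's criterion \cite[Section 1.4]{Kunita} with $p$ large gives continuous versions and tightness. Theorems~\ref{thm:kinetic} and~\ref{thm:diffusive} identify the limit.
\end{proof}

\end{document}
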